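# Fast Scrambling from the Dirac Cutoff in Holographic Space-time Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Holographic Space-time the q-bits of a causal diamond of radius $L$ are fermions labelled by the Dirac eigenspinors of its holoscreen, below a cutoff $N\sim L/L_P$. Banks conjectured that the cutoff turns pointlike Thirring interactions into a fast scrambler without spoiling the Carlip-Solodukhin entropy $S$. We prove a version of this conjecture for round screens in every dimension $d\ge4$, with couplings that fluctuate as white noise. The empty diamond state is exactly stationary and obeys $\langle K\rangle=(\Delta K)^2$. Our main tool is an operator inequality, valid for any number of replicas: the pointlike model dominates an all to all model slowed by a factor $L_P/L$, and this factor is optimal. It follows that the averaged evolution forgets every initial state of given typical charges in a time bounded above and below by multiples of $L\ln S$. The second frame potential reaches its Haar value within a time of the same order. Squared commutators, averaged over time, reach their Haar value on almost all of the screen once $t\gg L\ln^2S$. We also prove that every pointlike Hamiltonian of bounded strength, including the constant coupling Thirring model, needs a time at least of order $L$ to homogenize charge. Whether constant couplings attain this bound remains open.

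**Contents**

I. Introduction
II. Fuzzy Spinors on a Round Holoscreen
III. A Speed Limit for Ultralocal Hamiltonians
IV. The Origin of All to All Couplings
V. Homogenization of Charge and Loss of Information
VI. The Growth of Operators
VII. Conclusions and Open Questions
Appendix I. The Kernel of the Dirac Projector
Appendix II. Some Remarks about Operator Size

## I. Introduction

A charge dropped onto a horizon of radius $L$ spreads over all of it in a time of order $L\ln(L/L_P)$. Hayden and Preskill, and Sekino and Susskind, argued that quantum information is scrambled just as quickly [2]. A local lattice model with Planck spacing, in which charge diffuses, would need a time $L^2/L_P$. The logarithmic time is therefore a sharp test of any microscopic model of a horizon.

In the Hilbert bundle formulation of Holographic Space-time (HST), Banks [1] assigns to each causal diamond a set of $1+1$ dimensional fermions, one for each Dirac eigenspinor of the holoscreen below a cutoff [3]. Following Carlip and Solodukhin [4], the modular Hamiltonian $K$ is a cutoff Virasoro generator with $\langle K\rangle=(\Delta K)^2=A/4G_N$. The interaction is a product of currents at one point of the screen. Without the cutoff it would transport nothing. The central conjecture of [1] is that with the cutoff it scrambles fast, while the Carlip-Solodukhin entropy survives. No estimate of the scrambling time is derived there.

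Later work has changed the interaction rather than proved the claim. It uses matrix currents [5] and, most recently, a random time dependent generator of $U(N)\times U(N+1)$ [6]. The time $N\ln N$ is then inferred from the all to all form of the couplings, with a redshift factor $1/N$ written into the Hamiltonian. Such a generator is bilinear in the fermions, so by itself it cannot make operators grow. We know of no proof of fast scrambling for any of these models.

Much more is known about random dynamics on independent sites. All to all circuits and Brownian models scramble fast [7,8]. Spectral gaps of charge conserving circuits have been determined on lattices and on the complete graph [9]. Dephasing of overlapping fermion modes is known to give superdiffusion in free chains [10]. These results do not cover HST, where the couplings are pointlike but fields at different points fail to anticommute, with overlaps that are not summable.

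### A. Dirac Cutoff $\rightarrow$ All to All Couplings

Let $\tau$ count steps of modular flow. In [1] each step lasts a Planck time, so the horizon scrambling time is $\tau\sim N\ln N$.

We first show that no pointlike Hamiltonian of bounded strength homogenizes charge before $\tau\sim N$ (Theorem 1). The conjecture is thus false if it is read as homogenization in $\ln N$ modular steps.

We then let the couplings fluctuate, keeping them pointlike. The cutoff now generates both the all to all couplings and the factor $1/N$ (Theorem 2). This gives a mixing time of order exactly $N\ln N$ (Theorem 3), and scrambling of operators (Theorem 4). Comparing Dirichlet forms is a strategy of Diaconis and Saloff-Coste [11]. The new ingredient is inequality (10), which makes it work for overlapping fermions.

## II. Fuzzy Spinors on a Round Holoscreen

The screen is $S^m$, with $m=d-2\ge2$ and normalized volume $d\Omega$. We use either the full spinor bundle or, for even $m$, a Weyl half, and call its rank $R$. The eigenvalues of $|D|$ are $m/2+j$. Let $P$ project on the span $V$ of the levels $0\le j<N$. Its dimension is
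$$n=2R\binom{N+m-1}{m},$$
which is $N(N+1)$ for Weyl spinors in $d=4$.

Write $x=(\Omega,\eta)$ for a point together with a unit spinor at that point, and put $dx=n\,d\Omega\,d\eta$, with $d\eta$ normalized. The wave function of a fermion at $x$ is the unit vector $u_x=\sqrt{R/n}\,P(\cdot,\Omega)\eta$. For a unit vector $v$ let $T_v=|v\rangle\langle v|$. Write $T_x=T_{u_x}$ and $P_{xy}=\langle u_x,u_y\rangle$. For any function $f$ on the screen,
$$\int dx\,f(\Omega)\,T_x=PfP,\qquad \int dx\,T_x=1,\qquad\int dy\,|P_{xy}|^2=1. \tag{1}$$
In particular the kernels $P_{xy}$ and $|P_{xy}|^2$ define contractions on $L^2(dx)$.

Two further properties are proved in Appendix I. Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm. For every operator $A$ on $V$,
$$\iint dx\,dy\,|P_{xy}|^2\,|\langle u_x,Au_y\rangle|^2\ge\frac{c}{Nn}\|A\|_2^2 . \tag{2}$$
If each cap of radius $1/N$ contains a bounded number of the points $\Omega_i$, then
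$$\sum_i|\chi(\Omega_i)|^2\le Cn\|\chi\|^2,\qquad\chi\in V. \tag{3}$$

As in [6], we regulate the longitudinal direction by keeping a fixed even number $M$ of modes, with $\epsilon_s=\pm\frac12,\dots,\pm\frac{M-1}2$. There are then $M$ species of fermions $a_s(v)$, $v\in V$. Define
$$Q_s(A)=\sum_{ij}A_{ij}a^\dagger_{si}a_{sj},\qquad Z_s(v)=1-2Q_s(T_v),\qquad L_0=\beta\sum_s\epsilon_sQ_s(1).$$
The empty diamond state is $e^{-K}\propto e^{-L_0}$. With $\nu_s=(1+e^{\beta\epsilon_s})^{-1}$,
$$\langle K\rangle=-n\sum_s[\nu_s\ln\nu_s+(1-\nu_s)\ln(1-\nu_s)],\qquad(\Delta K)^2=n\sum_s\beta^2\epsilon_s^2\nu_s(1-\nu_s).$$
The ratio $(\Delta K)^2/\langle K\rangle$ is independent of $N$ and runs from $0$ to $\infty$ with $\beta$. We fix $\beta$ so that it equals one. The area law then gives $S\asymp n$ and $L/L_P\asymp N$.

The charge sector $\mathcal H_q=\bigotimes_s\Lambda^{q_s}V$ is called *regular* if every $q_s/n$ is at least $\delta$ away from $0$, $\frac12$ and $1$. For small fixed $\delta$, regular sectors carry all but $e^{-cn}$ of the empty diamond state.

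Throughout, $N$ is large. The positive constants $c,C$ depend only on $d$, $M$, $\delta$, and on the noise strength and replica number introduced next. The symbol $\asymp$ means equality up to such constants.

### A. Time Evolution

The *stirred Thirring model* is
$$H(\tau)=H_0(\tau)+\sum_a\int dx\,\xi_a(x,\tau)h_a(x),\qquad h_a(x)\in\{Z_s(x),\ Z_s(x)Z_{s'}(x):s<s'\}. \tag{4}$$
The $\xi_a$ are independent white noises in $x$ and $\tau$, of any fixed strength $\gamma>0$, taken in the Stratonovich sense. Their law is invariant under all volume preserving maps of the screen, so the metric enters the noise term only through the cutoff. The deterministic part $H_0$ is arbitrary, except that it must conserve each $Q_s(1)$.

In $d=4$ the interaction of [1] is the difference of the squared currents of the two Weyl halves. Its zero mode part is a sum of terms $Z_s(x)Z_{s'}(x)$, and may be included in $H_0$ with any coupling. Equation (4) lets the coefficient of each such term fluctuate, along with a local chemical potential. In higher dimension $Z_s(x)$ is a combination of the $p$-form densities of [1].

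On $k$ replicas, $\mathcal H^{\otimes k}\otimes\bar{\mathcal H}^{\otimes k}$, write $\pi(U)=U^{\otimes k}\otimes\bar U^{\otimes k}$, and let $\hat h$ be the corresponding action of a generator $h$. Averaging over the noise gives
$$\partial_\tau\,\mathbb E\,\pi(U)=(-i\hat H_0-\mathcal L)\,\mathbb E\,\pi(U),\qquad\mathcal L=\frac\gamma2\sum_a\int dx\,\hat h_a(x)^2. \tag{5}$$

This model fits into the Hilbert bundle. Along each geodesic let $N$ grow with the area, and let the modes above the cutoff evolve freely, as in [1]. Every step then factorizes between the inside and the outside of the diamond, and commutes with $L_0$. The product state $e^{-L_0}$ is therefore invariant *in every realization of the noise*. Its restriction to the modes below any cutoff is the empty diamond state of the corresponding area. Overlapping diamonds thus assign the same spectrum to their common diamond, which is the Quantum Principle of Relativity for empty diamonds. From now on $N$ is fixed, as it is in the de Sitter stage of the cosmology of [1].

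## III. A Speed Limit for Ultralocal Hamiltonians

We begin without noise. Call a Hamiltonian *ultralocal of strength $\lambda$* if
$$H(\tau)=n\int d\Omega\,h(\Omega,\tau),\qquad\|h(\Omega,\tau)\|\le\lambda,$$
where $h$ is a polynomial in the fields at $\Omega$ that conserves total fermion number. With our longitudinal regulator this class contains all the Thirring Hamiltonians of [1], including their nonzero modes. Bounded $\lambda$ is the scaling in which the interaction is extensive, like $L_0$.

Let $f$ be a Cartesian coordinate on the sphere, $A=PfP$, and $\mathcal D=\sum_sQ_s(A)$ the dipole moment of the charge.

**Theorem 1.** *Every ultralocal Hamiltonian of strength $\lambda$ satisfies $\|[H,\mathcal D]\|\le C\lambda n/N$. Every regular sector contains a state with $\langle\mathcal D\rangle\ge cn$, and this state keeps at least half of its dipole moment for $\tau\le cN/\lambda$.*

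The idea is that only the modes at the edge of the cutoff can move charge. Level $j$ carries representations of highest weight $(j+\frac12,\frac12,\dots,\pm\frac12)$, so multiplication by $f$ changes $j$ by at most one. Let $\chi_b$ be an orthonormal basis of level $N$, the first one omitted. It has $mn/N$ elements, and
$$Au_x=f(\Omega)u_x-\sqrt{R/n}\sum_b\langle\chi_b(\Omega),\eta\rangle\,Pf\chi_b. \tag{6}$$

Expand $h$ in antisymmetrized monomials, using an orthonormal spin frame at each point. The commutator with $\mathcal D$ acts on one factor at a time, by $a^\dagger(u)\to a^\dagger(Au)$ and $a(u)\to-a(Au)$. The first term of (6) cancels because $h$ is neutral. What remains is a sum of at most $Cn/N$ terms $\frac12[a_s^{\#}(Pf\chi_b),B]$, where $a^\#$ is $a$ or $a^\dagger$ and
$$B=n\int d\Omega\,\omega(\Omega)O(\Omega),\qquad n\int d\Omega\,|\omega|^2\le C\lambda^2.$$
Here $O(\Omega)$ is an antisymmetrized monomial of *odd* degree in the fields at $\Omega$. It suffices to show that $\|B\|\le C\lambda$.

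Divide the sphere into the Voronoi cells of a maximal $1/N$-separated set. Their masses $\mu_i$ in the measure $n\,d\Omega$ are bounded. Then $B$ is the average of $\sum_i\mu_i\omega(\Omega_i)O(\Omega_i)$ over uniform choices of one point in each cell.

Suppose first that the modes at different $\Omega_i$ were orthonormal. The odd operators would anticommute. Splitting each term into Hermitian and anti-Hermitian parts and squaring, the norm of the sum would be at most
$$C\Big(\sum_i\mu_i^2|\omega(\Omega_i)|^2\Big)^{1/2}. \tag{7}$$

By (3), the linear map from these fictitious orthonormal modes to the true ones has norm at most $C$. Divide it by $C$, extend it to an isometry by adding auxiliary modes, and take the normalized trace over the auxiliary modes. This is the standard second quantization of a contraction. It does not increase operator norms, and it acts factor by factor on antisymmetrized monomials. Their degree is bounded, so (7) also holds for the true modes, with a larger constant. Averaging (7) gives $\|B\|\le C\lambda$.

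Finally, $\|A\|\le1$, $\operatorname{Tr}A=0$ and $\operatorname{Tr}A^2\ge n/(m+1)-mn/N$. The sum of the $q$ largest eigenvalues of $A$ is concave in $q$, vanishes at $0$ and $n$, and has maximum at least $\frac12\operatorname{Tr}A^2$. Filling those eigenvectors in a regular sector therefore gives $\mathcal D\ge cn$. This proves Theorem 1.

## IV. The Origin of All to All Couplings

Let $G=U(V)^M$ act on the species separately. On $k$ replicas put $E_s(A)=\widehat{Q_s(A)}$, extended complex linearly. Let $\mathcal C_s=\sum_{ij}E_{s,ij}^\dagger E_{s,ij}$ be the quadratic Casimir, where $E_{s,ij}=E_s(|i\rangle\langle j|)$. Define
$$\mathcal G=\frac1n\sum_s\mathcal C_s+n\sum_{s<s'}\mathbb E_{v,w}\Big(\widehat{Z_s(v)Z_{s'}(w)}\Big)^2, \tag{8}$$
with $v,w$ independent uniform unit vectors in $V$. This generates a Brownian model with all to all hopping and four fermion couplings, in which each fermion interacts at a rate of order one. It commutes with $G$ and contains no trace of the geometry.

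**Theorem 2.** *For every fixed number $k$ of replicas,*
$$\mathcal L\ge\frac cN\,\mathcal G. \tag{9}$$

Section V will show that the power of $N$ cannot be improved. The proof has three steps.

### A. An Inequality for Overlapping Fermions

Fix a species and drop its label. Put $e_x=E(T_x)$, so that $\hat Z(x)=-2e_x$, and $Y_{xy}=E(T_xT_y)=Y_{yx}^\dagger$. For any vector $\Psi$ define
$$\mathsf e=\int dx\,\|e_x\Psi\|^2,\qquad\mathsf w=\iint dx\,dy\,\|Y_{xy}\Psi\|^2.$$
We claim that
$$\mathsf w\le29k^2\,\mathsf e. \tag{10}$$
The operator $\int e_x^2$ is a flat band Hubbard interaction of the kind studied by Mielke and Tasaki [12]. In that language, (10) says that the on-site repulsion dominates an exchange coupling of strength $|P_{xy}|^2$ on the whole Fock space.

A particle-hole transformation of the conjugate replicas gives $2k$ flavors $a_\sigma$, with
$$Y_{xy}=P_{xy}\sum_\sigma a_\sigma^\dagger(x)a_\sigma(y)-k|P_{xy}|^2=-P_{xy}\sum_\sigma a_\sigma(y)a_\sigma^\dagger(x)+k|P_{xy}|^2. \tag{11}$$
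Averaging the two forms shows that $\|Y_{xy}\|\le2k|P_{xy}|$. Since $E$ preserves commutators,
$$[e_x,e_y]=Y_{xy}-Y_{yx},\quad[e_x,Y_{xy}]=Y_{xy}-|P_{xy}|^2e_x,\quad[e_y,Y_{xy}]=|P_{xy}|^2e_y-Y_{xy}. \tag{12}$$
The first relation gives
$$\mathsf w=\iint\Big[\langle e_xY_{xy}\Psi,e_y\Psi\rangle-\langle e_yY_{xy}\Psi,e_x\Psi\rangle+\langle\Psi,Y_{yx}^2\Psi\rangle\Big]. \tag{13}$$

In the first term, integrate over $x$. Using (12), the second form of (11), and $\int dx\,Y_{xy}=e_y$, we find
$$\int dx\,e_xY_{xy}\Psi=-\sum_\sigma a_\sigma(y)\int dx\,P_{xy}\,a_\sigma^\dagger(x)e_x\Psi+(k-1)\int dx\,|P_{xy}|^2e_x\Psi+e_y\Psi.$$
The fermion operators have norm one, and both kernels are contractions. The $L^2(dy)$ norm of this expression is therefore at most $(3k+2)\sqrt{\mathsf e}$, so the first term of (13) is at most $(3k+2)\mathsf e$ in modulus. The second obeys the same bound, on integrating over $y$ and using the first form of (11).

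For the third term, (12) gives $2Y_{xy}^2=[e_x,Y_{xy}^2]+|P_{xy}|^2\{e_x,Y_{xy}\}$. Hence
$$2|\langle\Psi,Y_{xy}^2\Psi\rangle|\le(2k+1)|P_{xy}|\,\|e_x\Psi\|\,\big(\|Y_{xy}\Psi\|+\|Y_{yx}\Psi\|\big).$$
Integrating with Cauchy-Schwarz and (1), we obtain
$$\mathsf w\le(6k+4)\mathsf e+(2k+1)\sqrt{\mathsf e\,\mathsf w}.$$
Thus $\mathsf w\le(4k^2+16k+9)\mathsf e$, which proves (10).

### B. From Exchange to the Casimir

For any vector $\Xi$, the function $\langle\Xi,E(|u_x\rangle\langle u_y|)\Psi\rangle$ equals $\langle u_y,Au_x\rangle$, where $A_{ji}=\langle\Xi,E_{ij}\Psi\rangle$. Apply (2) and sum over an orthonormal basis of vectors $\Xi$. The result is $\mathsf w\ge\frac c{Nn}\langle\Psi,\mathcal C\Psi\rangle$. With (10), the single $Z$ terms in (5) give
$$\mathcal L\ge\frac c{Nn}\sum_s\mathcal C_s. \tag{14}$$

### C. Moving the Interaction

Up to a phase, a uniform unit vector is $v=\cos\phi\,u_x+\sin\phi\,v'$, where $0\le\phi\le\pi/2$ and $v'$ is uniform on the unit sphere of $u_x^\perp$. The rotation $g_{xv}=\exp\phi(|v'\rangle\langle u_x|-|u_x\rangle\langle v'|)$ takes $u_x$ to $v$. Acting on species $s$, it satisfies
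$$\|(\pi(g_{xv})^{-1}-1)\Psi\|\le\frac\pi2\Big(\|E_s(|v'\rangle\langle u_x|)\Psi\|+\|E_s(|u_x\rangle\langle v'|)\Psi\|\Big).$$
Since $\mathbb E\,T_{v'}\le1/(n-1)$ and $\int dx\,T_x=1$,
$$\int dx\,\mathbb E_v\|(\pi(g_{xv})^{-1}-1)\Psi\|^2\le\frac Cn\langle\Psi,\mathcal C_s\Psi\rangle. \tag{15}$$

Now let $g$ act as $g_{xv}$ on species $s$ and as $g_{xw}$ on species $s'$. It conjugates $h(x)=Z_s(x)Z_{s'}(x)$ into $Z_s(v)Z_{s'}(w)$. As $\|\hat h\|\le2k$,
$$\big\|\widehat{Z_s(v)Z_{s'}(w)}\Psi\big\|\le\|\hat h(x)\Psi\|+2k\|(\pi(g)^{-1}-1)\Psi\|.$$
Square this, average over $v,w$, and integrate over $x$, whose total mass is $n$. By (15), the second term of (8) is at most $C(\mathcal L+n^{-1}\sum_s\mathcal C_s)$. Together with (14), this proves Theorem 2.

## V. Homogenization of Charge and Loss of Information

In this section $H_0=L_0$, which is a constant on each sector. Let $\Phi_\tau(\rho)=\mathbb E\,U\rho U^\dagger$ on a regular sector, and let $\Phi_\infty$ replace every state by the maximally mixed one. Let $\tau_*$ be the first time at which $\|\Phi_\tau-\Phi_\infty\|_\diamond\le\frac12$. The diamond norm allows every initial state, including those entangled with a reference system.

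**Theorem 3.** *Every multipole moment of the charge decays as a pure exponential. The dipole rate and the mixing time are*
$$\Gamma_1=\frac{4\gamma Mm}{2N+m-1},\qquad cN\ln n\le\tau_*\le CN\ln n. \tag{16}$$

In proper time the dipole rate is of order $1/L$. The Planck length has dropped out, as it does for a classical horizon.

Since $h_a^2=1$, for one replica $\mathcal LO=\gamma\sum_a\int dx\,(O-h_aOh_a)$. Exactly $M$ of the $h_a(x)$ contain $Z_s(x)$. Each of them sends $Q_s(A)$ to $Q_s(A_x)$, with $A_x=(1-2T_x)A(1-2T_x)$. Therefore
$$\mathcal LQ_s(A)=4\gamma M\,Q_s\Big(A-\int dx\,T_xAT_x\Big).$$

Take $A=PfP$, with $f$ a spherical harmonic of degree $l$. By (1), $\langle u_x,Au_x\rangle=\int dy\,|P_{xy}|^2f(\Omega_y)$. The kernel (25) and the Funk-Hecke formula show that this is $f(\Omega)\int G_l\,d\varpi$. Here $G_l(u)$ is the zonal harmonic with $G_l(1)=1$, and $\varpi$ is the probability measure
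$$d\varpi\propto(1-u)^{m/2-1}(1+u)^{m/2}\big[P_{N-1}^{(m/2,m/2)}(u)\big]^2du.$$
So $Q_s(PfP)$ is an eigenoperator, with rate $\Gamma_l=4\gamma M\int(1-G_l)\,d\varpi$.

For $l=1$ this is a ratio of standard Jacobi integrals [13]. The integral of $[P_j^{(\alpha,\alpha)}]^2$ against $(1-u^2)^\alpha$ is $2\alpha/(2j+2\alpha+1)$ times its integral against $(1-u)^{\alpha-1}(1+u)^\alpha$. This gives $\Gamma_1$. Since $\mathcal C_s/n=2$ on the dipole, the factor $1/N$ in (9) is optimal.

The choice of regulator matters. If the $u_x$ are replaced by spin $J$ coherent states, with $n=2J+1$, the same computation gives $\Gamma_1=4\gamma M/(J+1)$, which is diffusive. The fast rate comes from the tail $|P_{xy}|^2\sim(N\theta)^{-m-1}$ of the sharp Dirac cutoff.

For the upper bound on $\tau_*$ we use the multiplicity free decomposition under $G$,
$$\mathcal K\equiv\operatorname{End}\mathcal H_q=\bigoplus_pW_p,\qquad0\le p_s\le\bar q_s\equiv\min(q_s,n-q_s).$$
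The space $W_p$ consists of operators that are irreducibly $p_s$-body in species $s$, with highest weights $(1^{p_s},0,\dots,0,(-1)^{p_s})$. We call $p$ the *size* and write $|p|=\sum_sp_s$. The Casimirs and dimensions are
$$c(p_s)=2p_s(n+1-p_s)\ge np_s,\qquad d_p=\prod_s\left[\binom n{p_s}^2-\binom n{p_s-1}^2\right]\le n^{2|p|}.$$

Each $h_a(x)$ implements an element of $G$, so $\Phi_\tau$ preserves $W_p$. By (14) its block $B_p$ has norm at most $e^{-c\tau|p|/N}$. Following Diaconis and Shahshahani [14], set
$$F(g)=\sum_{p\ne0}d_p\operatorname{Tr}_{W_p}(B_p\operatorname{Ad}_g^{-1}).$$
Schur orthogonality gives $\Phi_\tau-\Phi_\infty=\int_GF(g)\operatorname{Ad}_g\,dg$, and then
$$\|\Phi_\tau-\Phi_\infty\|_\diamond^2\le\int_G|F|^2=\sum_{p\ne0}d_p\|B_p\|_2^2\le\sum_{p\ne0}\big(n^4e^{-2c\tau/N}\big)^{|p|}.$$
This is small for $\tau\ge CN\ln n$.

For the lower bound we use Wilson's method [14]. Let $Q=Q_s(A)$ be the dipole of one species, and start in the eigenstate of Section III, where $Q\ge cn$. Put $\Delta_x=Q_s(A-A_x)$. The operator $A-A_x$ has rank at most two, so
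$$\gamma M\int dx\,\|\Delta_x\|^2\le2\gamma M\int dx\,\|A-A_x\|_2^2=4\Gamma_1\|A\|_2^2\le4\Gamma_1n.$$
Also $\mathcal L(Q^2)=2\Gamma_1Q^2-\gamma M\int dx\,\Delta_x^2$. The variance of $Q$, including that due to the noise, therefore obeys
$$\partial_\tau\operatorname{Var}Q\le-2\Gamma_1\operatorname{Var}Q+4\Gamma_1n,$$
and never exceeds $2n$. The mean is at least $cne^{-\Gamma_1\tau}$. By Chebyshev's inequality, measuring $Q$ distinguishes the state from equilibrium until $\tau=(\ln n-C)/2\Gamma_1$. This proves Theorem 3.

## VI. The Growth of Operators

An averaged state can lose information through dephasing alone. To establish scrambling we must look at two replicas. We again allow any $H_0$ that conserves the charges, and work in a regular sector with normalized trace $\operatorname{tr}$.

The second frame potential [15] is $\mathcal F(\tau)=\mathbb E|\operatorname{Tr}U^\dagger U'|^4$, for independent realizations $U,U'$. It is at least $2$, with equality exactly for unitary 2-designs. For a traceless operator $O$ with $\operatorname{tr}O^\dagger O=1$, define the squared commutator
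$$\mathsf C_s(v,\tau)=\mathbb E\operatorname{tr}\big|[U^\dagger Z_s(v)U,O]\big|^2.$$
Its Haar value at large $n$ is $\mathsf C_s^\infty=8q_s(n-q_s)/n^2$.

**Theorem 4.** *Uniformly in $H_0$ and $O$,*
$$\mathcal F(\tau)\le2+e^{-c\tau/N}\qquad\text{for }\tau\ge CN\ln n, \tag{17}$$
$$\frac1T\int_0^Td\tau\int\frac{dx}n\,\big|\mathsf C_s(u_x,\tau)-\mathsf C_s^\infty\big|\le C\left(\frac{N\ln^2n}T+\frac1{\ln^2n}\right). \tag{18}$$

In particular, for $T\gg N\ln^2n$ a single q-bit operator fails to commute with almost every q-bit on the screen, at almost all times up to $T$.

The two replica space is $\operatorname{End}\mathcal K$, on which $\hat hf=[\operatorname{ad}h,f]$. Write $\mathcal E(f)=\langle f,\mathcal Gf\rangle$. The $G$-invariant elements are functions of size, $\sum_pg(p)\Pi_p$, where $\Pi_p$ projects on $W_p$. On them $\mathcal G$ generates a birth and death chain, as in the circuits of [8]. (A related group theoretic notion of size appears in [16].) Appendix II proves that
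$$\sum_{p\ne0}d_p\,r(p)\,|g(p)-g(\bar q)|^2\le C\,\mathcal E(g),\qquad r(p)=\min(|p|,|\bar q-p|), \tag{19}$$
and that, for a fixed $\zeta<1$,
$$d_p\le\zeta^{|p'-p|}d_{p'}\qquad\text{whenever }p\le p'. \tag{20}$$

### A. The Frame Potential

Apply the Trotter formula to (5), followed by Hölder's inequality for Schatten norms. The factors containing $H_0$ are unitary and drop out. With Theorem 2,
$$\mathcal F(\tau)=\|\mathbb E\,\pi(U)\|_2^2\le\operatorname{Tr}e^{-2\tau\mathcal L}\le\operatorname{Tr}e^{-t\mathcal G},\qquad t=2c\tau/N.$$

The $G$-invariant sector has dimension at most $n^M$. By (19), its zero modes are the two functions that are constant on $p\ne0$, and its other eigenvalues are at least $c$.

For the other sectors, consider first one species. Skew Howe duality [17] decomposes $\Lambda(V\otimes\mathbb C^4)$ into at most $(n+1)^4$ types of $U(V)$ representation. Their multiplicities are dimensions of $U(4)$ representations, each at most $(n+1)^6$. A highest weight $\mu$ that occurs in $\operatorname{End}\mathcal K$ has $\sum_i\mu_i=0$. With $|\mu|=\sum_i|\mu_i|$, its dimension is at most $n^{|\mu|}$, and its Casimir is
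$$\sum_i\mu_i^2+\sum_{i<j}(\mu_i-\mu_j)\ge\frac n2|\mu|.$$
Since $\mathcal G$ commutes with $G$ and dominates $n^{-1}\sum_s\mathcal C_s$, for $t\ge2\ln n$ we get
$$\operatorname{Tr}e^{-t\mathcal G}\le2+n^Me^{-ct}+(n+1)^{10M}\,ne^{-t/2}.$$
This proves (17). When $H_0=L_0$ the dipole gives $\mathcal F\ge2+e^{-2\Gamma_1\tau}$, so the order of the rate is sharp.

### B. Commutators

A spectral gap does not directly give (18), because the usual estimate loses a factor $\dim\mathcal H_q$. We instead bound the time that an operator can spend at each size. The truncation below is borrowed from the spectral profile method [18].

Let $\sigma(\tau)=\mathbb E\,|UOU^\dagger\rangle\langle UOU^\dagger|$. It is a density matrix on $\mathcal K$, supported on $p\ne0$, and it evolves by (5). For $\ell>0$ put
$$\varphi(z)=(\sqrt z-e^{-\ell/2})_+,\qquad f_\ell=\varphi(\sigma).$$
Define $\psi$ by $\psi''=(\varphi')^2$ and $\psi(0)=\psi'(0)=0$. Then $0\le\psi(z)\le\ell z/4$ on $[0,1]$. By Cauchy-Schwarz,
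$$(z-z')\big(\psi'(z)-\psi'(z')\big)\ge\big(\varphi(z)-\varphi(z')\big)^2.$$
Writing the double commutators of (5) in an eigenbasis of $\sigma$, this gives $-\partial_\tau\operatorname{Tr}\psi(\sigma)\ge\langle f_\ell,\mathcal Lf_\ell\rangle$. The term with $H_0$ does not contribute. By Theorem 2,
$$\int_0^\infty\mathcal E(f_\ell)\,d\tau\le CN\ell. \tag{21}$$

Wigner and Yanase [19] proved that $\rho\mapsto\|[X,\sqrt\rho]\|_2^2$ is convex on positive matrices, for every Hermitian $X$. The form $\mathcal E$ is a $G$-invariant positive combination of such terms. Averaging $f_\ell^2$ over $G$ therefore shows that
$$\mathcal E(g)\le\mathcal E(f_\ell),\qquad g(p)=\big(\operatorname{Tr}\Pi_pf_\ell^2/d_p\big)^{1/2}.$$

Let $B$ be a set of sizes on which $r\ge r_B$, with projector $\Pi_B$ and total dimension $d_B$. Using $z\le2\varphi(z)^2+2e^{-\ell}$, then (19), and finally $g(\bar q)^2\le1/d_{\bar q}$, we get
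$$\operatorname{Tr}\Pi_B\sigma\le\frac C{r_B}\mathcal E(f_\ell)+\frac{4d_B}{d_{\bar q}}+2d_Be^{-\ell}.$$
Choose $\ell=\ln d_B+2\ln n$ and integrate with (21):
$$\frac1T\int_0^T\operatorname{Tr}\Pi_B\sigma\,d\tau\le\frac{CN(\ln d_B+\ln n)}{T\,r_B}+\frac{4d_B}{d_{\bar q}}+\frac2{n^2}. \tag{22}$$

Divide the range $1\le|p|\le|\bar q|/2$ into $O(\ln n)$ dyadic windows of $|p|$. In each of them $\ln d_B\le Cr_B\ln n$. Put the remaining sizes with $|\bar q-p|\ge n/\ln^2n$ into one further set, for which $r_B=n/\ln^2n$ and $\ln d_B\le Cn$. By (20), $d_B/d_{\bar q}\le n^{-2}$ for all these sets. Summing (22), the time averaged probability that $|\bar q-p|\ge n/\ln^2n$ is at most
$$\frac{CN\ln^2n}T+\frac Cn. \tag{23}$$

Next, $\mathbb E_v\,T_v\otimes T_v=(1+\text{swap})/n(n+1)$ gives
$$\mathbb E_v\,\mathsf C_s(v,\tau)=\frac4{n(n+1)}\sum_pc(p_s)\operatorname{Tr}\Pi_p\sigma. \tag{24}$$
By (23), this differs from $\mathsf C_s^\infty$, in time averaged absolute value, by at most the right side of (18).

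It remains to replace a random mode $v$ by a local one. Since $\|\operatorname{ad}Z\|^2\le4$,
$$|\mathsf C_s(v,\tau)-\mathsf C_s(u_x,\tau)|\le4\|\pi(g_{xv})^{-1}\sigma-\sigma\|_1\le8\|(\pi(g_{xv})^{-1}-1)\sqrt\sigma\|_2.$$
For $\ell=Cn$ we have $\|\sqrt\sigma-f_\ell\|_2\le1/n$. Equations (15) and (21) then bound the average of the right side over $\tau$, $x$ and $v$ by $C\sqrt{N/T}+C/n$. Since $2\sqrt{N/T}\le N\ln^2n/T+1/\ln^2n$, this proves (18).

## VII. Conclusions and Open Questions

The mechanism proposed in [1] works once the couplings fluctuate. A sharp cutoff on the Dirac spectrum leaves distant points of the screen with a squared overlap of order $1/Nn$. Inequality (10) turns that overlap into an all to all coupling of total strength $1/N$, which is the rate a horizon requires.

- The stirred model keeps the Carlip-Solodukhin state exactly and has a mixing time of order $L\ln S$. No nonlocal coupling or redshift factor is inserted by hand.
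- No ultralocal Hamiltonian of bounded strength homogenizes charge in less than a time of order $L$. Dividing such a Hamiltonian by a further redshift factor $N$ would slow it to at least $L^2/L_P$.
- For constant couplings we have proved only this lower bound. All our upper bounds on time require noise, although it may have any fixed strength.
- The commutator bound (18) is averaged over time and position, and has one more logarithm than (16). We do not expect that logarithm to be optimal.
- We have treated round screens of fixed size, with finitely many longitudinal modes. The geometry enters Theorem 2 only through (1) and (2). The Quantum Principle of Relativity for states with localized excitations is not addressed.

## Appendix I. The Kernel of the Dirac Projector

Camporesi and Higuchi [20] showed that the projector on level $j$ has kernel proportional to $\cos(\theta/2)P_j^{(m/2-1,m/2)}(\cos\theta)\,\mathcal U$. Here $\theta$ is geodesic distance and $\mathcal U$ is spinor parallel transport. Idempotence fixes the coefficients. The sum over $j<N$ is then the Christoffel-Darboux kernel at $\cos\theta=1$, and formula (4.5.3) of Szegő [13] gives
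$$P_{xy}=\kappa(\theta)\langle\eta,\mathcal U\eta'\rangle,\qquad\kappa(\theta)=\cos\frac\theta2\;\frac{P_{N-1}^{(m/2,m/2)}(\cos\theta)}{P_{N-1}^{(m/2,m/2)}(1)}. \tag{25}$$

Killing spinors give an orthonormal trivialization of the spinor bundle, in which $(D\pm\frac12)^2=-\nabla^2+(m-1)^2/4$ on components [21]. The components of any element of $V$ are thus spherical polynomials of degree at most $N$. For such polynomials $F$ we use two results of [22], whose constants are independent of $N$.

1. If a measure $\mu$ gives every cap of radius $1/N$ at most a fixed multiple of its volume, then $\int|F|^2d\mu\le C\int|F|^2d\Omega$.
2. If a set $\Sigma$ fills a fixed fraction of every cap of radius $C/N$, then $\int_\Sigma|F|^2d\Omega\ge c\int|F|^2d\Omega$.

The first gives (3). For (2), Theorem 8.21.13 of Szegő gives, for $1/N\le\theta\le\pi-1/N$,
$$\kappa(\theta)=b_N\cos\frac\theta2\,(N\sin\theta)^{-(m+1)/2}\left[\cos\Big(\big(N+\tfrac{m-1}2\big)\theta-\tfrac{(m+1)\pi}4\Big)+O\Big(\frac1{N\sin\theta}\Big)\right],$$
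with $b_N\asymp1$. Note that $\cos(\theta/2)(\sin\theta)^{-(m+1)/2}\ge\frac12$. So every interval of length $C/N$ in $[0,\pi]$ contains an interval of length $c/N$ on which $\kappa^2\ge c/Nn$. For fixed $\Omega$, the set $\Sigma$ of points $\Omega'$ where this bound holds satisfies the hypothesis of the second result.

The spinor average of $|\langle\eta,\eta'\rangle|^2|\langle\eta,B\eta'\rangle|^2$ is a positive definite quadratic form in the $R\times R$ matrix $B$. It is therefore at least a constant times the average of $|\langle\eta,B\eta'\rangle|^2$. In (2) we may thus replace $|P_{xy}|^2$ by $\kappa^2$, and then by $(c/Nn)1_\Sigma$, at the cost of a constant.

As a function of $\Omega'$, the adjoint kernel of $A$ has its columns in $V$. The second result therefore removes the restriction to $\Sigma$. Finally $\iint|\langle u_x,Au_y\rangle|^2=\|A\|_2^2$, which proves (2).

## Appendix II. Some Remarks about Operator Size

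Consider first one species, and let $J_{ij}$ be left multiplication by $a_i^\dagger a_j$ on $\operatorname{End}\Lambda^qV$. It raises $p$ by at most one and, by taking adjoints, lowers it by at most one. Define
$$u(p)=d_p^{-1}\sum_{ij}\|\Pi_{p+1}J_{ij}\Pi_p\|_2^2.$$
The corresponding downward weight is $u(p-1)d_{p-1}/d_p$.

The Casimir of conjugation is $\mathcal C=\bar c-2\Theta$, where $\bar c=2q(n-q)(n+1)/n$ and $\Theta$ contracts the traceless left generators with the right ones. Under the left action $\Theta$ transforms in the adjoint representation, so $\sum_{ij}[J_{ji},[J_{ij},\Theta]]=2n\Theta$. Tracing over $W_p$ gives
$$u(p)\,[c(p+1)-c(p)]-\frac{d_{p-1}}{d_p}\,u(p-1)\,[c(p)-c(p-1)]=n\,[\bar c-c(p)].$$
Here $c(p+1)-c(p)=2(n-2p)$ and
$$\frac{d_p}{d_{p+1}}=\frac{(p+1)^2(n+1-2p)}{(n+1-p)^2(n-1-2p)}.$$
For $p<\bar q\le(\frac12-\delta)n$ this ratio is bounded away from one, which proves (20). Substitution verifies that the solution of the recursion is
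$$u(p)=\frac{(q-p)(n-q-p)(n+1-p)^2}{(n-2p)(n+1-2p)}\ge2\delta n\,(\bar q-p).$$

For two species, let superscripts $L,R$ denote left and right multiplication. Then
$$\operatorname{ad}(ZZ')=\tfrac12(Z^L+Z^R)\operatorname{ad}Z'+\tfrac12\operatorname{ad}Z\,(Z'^L+Z'^R).$$
The operator $\operatorname{ad}Z=Z^L-Z^R$ preserves size. Hence only one component of $p$ changes at a time, and the size changing parts of $Z^L$ and $Z^R$ agree. Let $1_s$ be the unit step in $p_s$. Averaging over $v,w$ as in (24), we find
$$\mathcal E(g)=2\sum_{p,s}d_p\,w_s(p)\,|g(p+1_s)-g(p)|^2,$$
$$w_s(p)=\frac{16\,u_s(p_s)}{n(n+1)^2}\sum_{s'\ne s}c(p_{s'})\ge\frac cn(\bar q_s-p_s)\sum_{s'\ne s}p_{s'}.$$

We claim that $\sum_sw_s(p)\ge c\,r(p)$. Call a number large if it is at least $\delta n/2$. For each $s$, at least one of $p_s$ and $\bar q_s-p_s$ is large.

- If all the $\bar q_s-p_s$ are large, the sum is at least $c|p|$.
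- If all the $p_s$ are large, it is at least $c|\bar q-p|$.
- Otherwise $\bar q_s-p_s$ and $p_{s'}$ are both large for some $s\ne s'$, and the sum is at least $cn$.

A nonzero filling fraction is essential here. In nearly empty sectors the rates are of order $1/n$, in line with the bottleneck found by Yada [9].

For each $p\ne0,\bar q$ we can therefore choose a successor $p^+=p+1_s$ with $w_s(p)\ge c\,r(p)$. Put $\nabla(p)=g(p^+)-g(p)$. Following successors gives a path $p=p^{(0)},p^{(1)},\dots$ that ends at $\bar q$. By Cauchy-Schwarz,
$$|g(p)-g(\bar q)|^2\le C\sum_j(1+j)^2|\nabla(p^{(j)})|^2.$$
Before the path ends, $d_p\le\zeta^jd_{p^{(j)}}$ and $r(p)\le(1+j)\,r(p^{(j)})$. At most $(1+j)^M$ starting points reach a given point in $j$ steps. Hence
$$\sum_{p\ne0}d_p\,r(p)\,|g(p)-g(\bar q)|^2\le C\sum_j(1+j)^{M+3}\zeta^j\sum_{p\ne0,\bar q}d_p\,r(p)\,|\nabla(p)|^2\le C\,\mathcal E(g),$$
which is (19).

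## References

[1] T. Banks, "Hilbert Bundles and Holographic Space-time Models," arXiv:2306.07038.

[2] P. Hayden and J. Preskill, arXiv:0708.4025; Y. Sekino and L. Susskind, arXiv:0808.2096.

[3] T. Banks and J. Kehayias, arXiv:1106.1179.

[4] S. Carlip, hep-th/9812013; S. N. Solodukhin, hep-th/9812056; T. Banks and K. M. Zurek, arXiv:2108.04806.

[5] T. Banks, arXiv:2502.04924, arXiv:2505.15941 and arXiv:2602.14971.

[6] S. A, T. Banks and W. Fischler, "Matrix Multiverses Meet Multiple Mythologies," arXiv:2608.08972; T. Banks, "Shocks in the Swampland," arXiv:2612.13124.

[7] N. Lashkari, D. Stanford, M. Hastings, T. Osborne and P. Hayden, arXiv:1111.6580; C. Sünderhauf, L. Piroli, X.-L. Qi, N. Schuch and J. I. Cirac, JHEP 11 (2019) 038; S.-K. Jian, G. Bentsen and B. Swingle, arXiv:2206.14205.

[8] A. W. Harrow and R. A. Low, Commun. Math. Phys. 291 (2009) 257; W. Brown and O. Fawzi, arXiv:1210.6644.

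[9] S. N. Hearth, M. O. Flynn, A. Chandran and C. R. Laumann, Phys. Rev. X 15 (2025) 021022; T. Yada, arXiv:2609.39458.

[10] Y.-P. Wang, C. Fang and J. Ren, arXiv:2310.03069.

[11] P. Diaconis and L. Saloff-Coste, Ann. Probab. 21 (1993) 2131.

[12] A. Mielke and H. Tasaki, Commun. Math. Phys. 158 (1993) 341.

[13] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975); I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, §7.391.

[14] P. Diaconis and M. Shahshahani, Z. Wahrsch. Verw. Gebiete 57 (1981) 159; D. B. Wilson, Ann. Appl. Probab. 14 (2004) 274.

[15] D. A. Roberts and B. Yoshida, arXiv:1610.04903.

[16] M. Tarakemeh and S. Xu, arXiv:2511.16634.

[17] R. Howe, "Perspectives on invariant theory," Israel Math. Conf. Proc. 8 (1995) 1.

[18] S. Goel, R. Montenegro and P. Tetali, Electron. J. Probab. 11 (2006) 1.

[19] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. 49 (1963) 910.

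[20] R. Camporesi and A. Higuchi, gr-qc/9505009.

[21] C. Bär, J. Math. Soc. Japan 48 (1996) 69.

[22] J. Marzo and J. Ortega-Cerdà, math/0703588; J. Ortega-Cerdà and B. Pridhnani, arXiv:1004.2456.
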